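# A Berry–Esseen theorem with the Lyapunov rate on the Poisson space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a second-order Poincaré inequality for Poisson functionals that attains the classical Lyapunov rate in both the Kolmogorov and the Wasserstein distance. For a system of size $n$ whose add-one costs have moments of order $r\in(2,3]$, it gives the rate $n^{-(r-2)/2}$ in place of Trauthwein's $n^{-(r-2)/r}$. In particular, three moments suffice for the rate $n^{-1/2}$. The new exponent is optimal, which answers a question of Trauthwein. We also show that her Wasserstein bound holds in the Kolmogorov distance with no additional terms. Applications include faster rates for the online nearest neighbour graph and exact rates for the Gilbert graph.

## 1. Introduction

Let $\eta$ be a Poisson process on a $\sigma$-finite measure space $(\mathbb X,\lambda)$. We write $dx$ for $\lambda(dx)$. For $F=F(\eta)$ put
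$$D_xF=F(\eta+\delta_x)-F(\eta),\qquad D^2_{x,y}F=D_xD_yF.$$
We always assume that $\sigma^2=\operatorname{Var}F\in(0,\infty)$ and $\mathbb E\int (D_xF)^2dx<\infty$. Let $\hat F=(F-\mathbb EF)/\sigma$, and let $Z$ be standard normal with distribution function $\Phi$. Set
$$\mathbf d(F)=\max\{d_W(\hat F,Z),d_K(\hat F,Z)\},\qquad a_r(x)=\|D_x\hat F\|_r,\qquad b_r(x,y)=\|D^2_{x,y}\hat F\|_r,$$
where $d_W$ and $d_K$ are the Wasserstein and Kolmogorov distances.

### 1.1 Previous results

Last, Peccati and Schulte [LPS] bounded $\mathbf d(F)$ using fourth moments of $DF$ and $D^2F$. Trauthwein [T] lowered the moment order to any $2p>2$. For $p,q\in(1,2]$, write $a=a_{2p}$, $b=b_{2p}$ and define
$$\gamma_1^p=\int\Big(\int a(y)b(x,y)\,dy\Big)^pdx,\qquad \gamma_2^p=\int\Big(\int b(x,y)^2dy\Big)^pdx,\qquad \gamma_3=\int a_{q+1}(x)^{q+1}dx,$$
$$\gamma_4^p=\int a^{2p},\qquad \gamma_5^p=\iint b^{2p},\qquad \gamma_6^p=\iint a(x)^pb(x,y)^p,\qquad \gamma_7^p=\iint a(x)^{2p-2}b(x,y)a(y).$$
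Up to numerical constants, her main theorem [T, Theorem 3.4] states that
$$d_W(\hat F,Z)\lesssim\gamma_1+\gamma_2+\gamma_3,\qquad d_K(\hat F,Z)\lesssim\gamma_1+\gamma_2+\gamma_4+\gamma_5+\gamma_6+\gamma_7. \tag{1}$$
Trauthwein and Yukich [TY, Theorem 2.1] recently removed $\gamma_7$ in the case $p=2$. To our knowledge these are the best available inequalities of this kind.

The typical application is to a sequence of functionals satisfying
$$\lambda(\mathbb X)\le Kn,\quad \sigma^2\ge \frac nK,\quad \|D_xF\|_r\le K,\quad \|D^2_{x,y}F\|_r\le w(x,y),\quad \sup_x\int (w+w^2)\,dy\le K. \tag{2}$$
For $2<r\le4$, (1) then gives the rate $n^{-(r-2)/r}$. This is $n^{-1/3}$ under third moments. Whether this rate is optimal is left open in [T, Section 1.2]. For $r\le 3$, the faster rate $n^{-(r-2)/2}$ is classical for independent sums, and is known for locally dependent sums [CS1].

### 1.2 New inequalities

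In Theorems 1–3, $C$ is an absolute constant. We do not compute it, and all comparisons with earlier bounds are up to this constant.

**Theorem 1.**

(a) *For $2<r\le3$,*
$$\mathbf d(F)\le C\int a_r(x)^r\,dx+C\iint a_r(x)^{r-2}\,b_r(x,y)\,\big(a_r(y)+b_r(x,y)\big)\,dx\,dy.$$
*In particular, for $1<p\le 3/2$,*
$$\mathbf d(F)\le C\big(\gamma_4^p+\gamma_5^p+\gamma_6^p+\gamma_7^p\big).$$

(b) *For all $p,q\in(1,2]$,*
$$\mathbf d(F)\le C\big(\gamma_1+\gamma_2+\min\{\gamma_3,\gamma_4\}\big).$$

Part (a) removes $\gamma_1,\gamma_2$ from the Kolmogorov bound in (1) and raises the other terms to the power $p$. Under (2) it gives
$$\mathbf d(F)=O\big(n^{-(r-2)/2}\big),\qquad 2<r\le3. \tag{3}$$
Part (b) removes $\gamma_5,\gamma_6,\gamma_7$ for every $p$. It thus contains both bounds in (1) and their refinement in [TY].

The next theorem needs no moment of order above two. For independent sums, bounds of this form go back to Osipov [O]. Put $\psi_s(u)=u^2(1\wedge s|u|)$. Given a nondecreasing $\omega:[0,\infty)\to[0,\infty)$, let $\mathcal C_\omega$ be the class of random variables $Y$ with $\mathbb E\psi_s(Y)\le\omega(s)$ for all $s\ge0$.

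**Theorem 2.** *Let $a,b\ge0$ be measurable functions such that $D_x\hat F\in a(x)\,\mathcal C_\omega$ and $D^2_{x,y}\hat F\in b(x,y)\,\mathcal C_\omega$ for almost all $x,y$. Then*
$$\mathbf d(F)\le C\int\mathbb E\psi_1(D_x\hat F)\,dx+C\iint\omega(a(x))\,b(x,y)\big(a(y)+b(x,y)\big)\,dx\,dy.$$

Note that $\mathbb E\psi_1(D_x\hat F)\le a(x)^2\omega(a(x))$. Suppose the two moment conditions in (2) are replaced by uniform integrability of the squares of $D_xF$ and $D^2_{x,y}F/w(x,y)$. Then one can choose $\omega$ with $\omega(0+)=0$, and Theorem 2 gives $\mathbf d(F)=O(\omega(1/\sigma))\to0$.

The same proof applies to product spaces. Let $\xi=(\xi_1,\dots,\xi_n)$ have independent coordinates. Let $\xi^i$ and $\xi^{ij}$ be obtained by replacing the indicated coordinates by those of an independent copy.

**Theorem 3.** *Let $F=F(\xi)$ have finite positive variance and let $2<r\le3$. Put $a_i=\|\hat F(\xi^i)-\hat F(\xi)\|_r$ and $b_{ij}=\|\hat F(\xi^{ij})-\hat F(\xi^i)-\hat F(\xi^j)+\hat F(\xi)\|_r$. Then*
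$$\mathbf d(F)\le C\sum_i a_i^r+C\sum_{i\ne j}a_i^{r-2}\,b_{ij}\,a_j .$$

For sums this is the Berry–Esseen theorem. By comparison, the Kolmogorov bounds of [LRP], which build on Chatterjee's method [C], involve moments of order at least four.

### 1.3 Applications

Fix a convex body $H\subset\mathbb R^d$ and $\alpha>0$, and put $\beta=\alpha/d$.

*Online nearest neighbour graph (ONNG).* Take a unit-intensity Poisson process on $tH\times[0,1]$, the last coordinate being the birth time. Join each point to the spatially nearest point born earlier, if there is one. Let $F_t=\sum_e|e|^\alpha$, summed over the edges, and let $n=t^d$.

*Gilbert graph.* Take a Poisson process of intensity $t$ on $H$ and join points at distance at most $\epsilon_t$, where $\epsilon_t\to0$ and $t^2\epsilon_t^d\to\infty$. Let $F_t=\sum_e|e|^{-\alpha}$ and $n=t\wedge t^2\epsilon_t^d$.

**Theorem 4.** *As $t\to\infty$, $\mathbf d(F_t)$ is at most a constant times the rate in the corresponding column below.*

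| $\beta$ | ONNG | Gilbert graph | previous rate [T] |
|---|---|---|---|
| $(0,\frac14)$ | $n^{-1/2}$ | $n^{-1/2}$ | $n^{-1/2}$ |
| $[\frac14,\frac13)$ | $n^{-1/2}$ | $n^{-1/2}$ | $n^{-(1-2\beta)+o(1)}$ |
| $\frac13$ | $n^{-1/2}\log n$ | $n^{-1/2}\log n$ | $n^{-1/3+o(1)}$ |
| $(\frac13,\frac12)$ | $n^{-3(1-2\beta)/2}$ | $n^{-(1-2\beta)/(2\beta)}$ | $n^{-(1-2\beta)+o(1)}$ |
| $\frac12$ | $(\log n)^{-3/2}$ | not treated | $(\log n)^{-1}$ (ONNG, $d_W$ only) |

**Theorem 5.** *For the Gilbert graph with $0<\beta<1/2$ and $t\epsilon_t^d$ bounded, the rates in Theorem 4 are exact: for large $t$, both $d_W(\hat F_t,Z)$ and $d_K(\hat F_t,Z)$ are at least a positive constant times the stated rate.*

When $t\epsilon_t^d=1$, the rescaled Gilbert functional satisfies (2) for every $r<1/\beta$ (see Section 6). Letting $1/\beta$ decrease to $r$ shows that **the exponent in (3) cannot be improved**. We do not prove lower bounds for the ONNG.

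### 1.4 Method

As in [T], we combine Stein's method with the covariance identity of Last and Penrose [LP1]. This produces a random variable $\Gamma$ of mean one. The proof of (1) estimates $\mathbb E|\Gamma-1|$, which loses the rate. We never estimate this quantity. Instead we solve Stein's equation twice, so that only a truncated square of $\Gamma-1$ appears, and we control that square by a further integration by parts. Jumps are handled by smoothing at a random scale and by a weighted concentration inequality.

Iterating Stein's equation was used on Wiener chaos by Nourdin and Peccati [NP]. Randomised concentration inequalities are due to Chen and Shao [CS1, CS2]. The truncated Taylor estimate below appears in [BPT] and [T].

## 2. A general bound

We work with a probability space $(\Omega,\mathbb P)$, a $\sigma$-finite space $(\mathbb Y,dx)$, maps $\xi\mapsto\xi^x$ on $\Omega$ and averaging operators $R_x$, for $x\in\mathbb Y$. Write $G^x(\xi)=G(\xi^x)$ and $D_xG=G^x-G$. There are two cases.

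**Poisson case.** Here $\mathbb Y=\mathbb X\times[0,1]$ carries $\lambda\otimes\mathrm{Leb}$, $\mathbb P$ is the law of the Poisson process on $\mathbb Y$, and $\xi^x=\xi+\delta_x$. For $x=(z,s)$, the operator $R_x$ keeps the configuration on $\mathbb X\times[0,s)$ and integrates out the rest. A functional of $\eta$ is viewed as a function of the projection of $\xi$ to $\mathbb X$. This does not change the laws of the functional or of its differences.

**Product case.** Here $\mathbb P=\mu_1\otimes\dots\otimes\mu_n$, and $\mathbb Y$ is the disjoint union of the coordinate spaces, the $i$-th carrying the measure $\mu_i/2$. For $x=(i,z)$, $\xi^x$ is $\xi$ with its $i$-th coordinate replaced by $z$, and $R_x$ integrates out the coordinates $i+1,\dots,n$.

We use three facts.

**(F1)** Each $R_x$ is a conditional expectation. A property that holds for almost every $\xi$ holds at $\xi^x$ for almost every $(\xi,x)$. In the Poisson case the latter follows from the Mecke formula [LP2, Chapter 4].

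**(F2)** We have $|D_xR_yG|\le R_y|D_xG|$ whenever $R_y|G|$ is finite at $\xi$ and $\xi^x$. Indeed, $D_xR_yG$ equals $R_yD_xG$ if $x$ acts on the part of $\xi$ kept by $R_y$, and it vanishes otherwise.

**(F3)** For $G,G'\in L^2(\mathbb P)$,
$$\operatorname{Cov}(G,G')=\mathbb E\int (R_xD_xG)(R_xD_xG')\,dx.$$
In the Poisson case this is [LP1, Theorem 1.5]. In the product case, put $G_i=\mathbb E[G\mid\xi_1,\dots,\xi_i]$. The $i$-th part of the right side is $\mathbb E[(G_i-G_{i-1})(G'_i-G'_{i-1})]$, and these parts sum to the covariance.

Let $\mathbb EF=0$, $\mathbb EF^2=1$ and $\mathbb E\int(D_xF)^2dx<\infty$. Define
$$X_x=D_xF,\qquad A_x=|X_x|\vee R_x|X_x|,\qquad B_{xy}=|D_xX_y|\vee R_y|D_xX_y|,$$
$$M_x=\int B_{xy}(A_y+B_{xy})\,dy.$$
Let $\mathcal K$ be the set of measurable random functions $k$ on $\mathbb Y$ with $0\le k_x\le1\wedge A_x$ and $\mathbb E\int k_x^2\,dx\le1$.

**Theorem 6.** *There is an absolute constant $C$ such that $\mathbf d(F)\le CL$, where*
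$$L=\sup_{k\in\mathcal K}\ \mathbb E\int k_x\,(A_x^2+M_x)\,dx.$$

## 3. Proof of Theorem 6

We may assume $L<\infty$. In Sections 3 and 4, $C$ and the constants in $O(\cdot)$ are absolute. Pointwise statements are meant almost everywhere, which (F1) permits.

### 3.1 Basic estimates

Put
$$h_y=R_yX_y,\qquad u_y=1\wedge|X_y|,\qquad Q_y=|h_y||X_y|u_y,$$
$$\Gamma=\int h_yX_y\,dy,\qquad Q=\int Q_y\,dy.$$
We have $\mathbb E\int|h_yX_y|\,dy<\infty$. Quantities are set to zero on the null sets where they are undefined. By (F3),
$$\mathbb E\Gamma=\mathbb E\int h_y^2\,dy=1.$$
Hence $1\wedge|h|\in\mathcal K$, and so $L>0$. Considering the cases $|h_y|\le1$ and $|h_y|>1$ shows that $Q_y\le(1\wedge|h_y|)A_y^2$. Therefore
$$\mathbb EQ\le L. \tag{4}$$

By (F2), $|D_xh_y|\le B_{xy}$. Also $|X_y^x|\le A_y+B_{xy}$, and $t\mapsto|t|(1\wedge|t|)$ is 2-Lipschitz. The product rule $D_x(GG')=(D_xG)(G')^x+G\,D_xG'$ gives
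$$|D_x\Gamma|\le2M_x,\qquad |D_xQ|\le\int|D_xQ_y|\,dy\le3M_x. \tag{5}$$

Call a random variable $V$ *tame* if $|V|\le C$ and $|D_xV|\le CM_x$. Then $|D_xV|\le C(1\wedge M_x)$. By (5), every fixed bounded Lipschitz function of $(\Gamma,Q)$ is tame.

**Lemma 7.** *Let $g$ be 1-Lipschitz and put $h^g_x=R_xD_x\,g(F)$.*

(i) *$\mathbb E\int|h_x^g|(1\wedge M_x)\,dx\le L$.*

(ii) *If $V$ is tame, then $\operatorname{Cov}(g(F),V)=O(L)$.*

(iii) *If also $\sup g-\inf g\le1$, then $|\mathbb E[g(F)(\Gamma-1)]|\le2L$.*

*Proof.* We have $|h^g_x|\le A_x$. By (F3), $\mathbb E\int(h_x^g)^2dx=\operatorname{Var}g(F)\le1$. So $k=1\wedge|h^g|$ belongs to $\mathcal K$. The integrand in (i) is at most $k_xM_x$ when $|h^g_x|\le1$, and at most $A_x^2=k_xA_x^2$ otherwise. This proves (i).

If $G$ is bounded and $\mathbb E\int|h_x^gD_xG|\,dx<\infty$, then (F3) and the tower property give
$$\operatorname{Cov}(g(F),G)=\mathbb E\int h^g_x\,D_xG\,dx. \tag{6}$$
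Together with (i), this proves (ii).

In (iii) we have $|h^g|=k$. Apply (6) to $G=(-j)\vee\Gamma\wedge j$. By (5), the covariance is at most $2L$ in absolute value. Now let $j\to\infty$, using that $g$ is bounded and $\Gamma$ is integrable. ∎

**Lemma 8.** *Let $\phi(w)=\phi(w,\xi)$ be a measurable random function that is Lipschitz in $w\in\mathbb R$ with a deterministic constant. Suppose that $|\phi|\le C$ and $\sup_w|D_x[\phi(w)]|\le CM_x$. Then*
$$\mathbb E[F\phi(F)]=\mathbb E\int h_x\big(\phi(F+X_x)-\phi(F)\big)\,dx+O(L).$$

*Proof.* Let $G(\xi)=\phi(F(\xi),\xi)$. Then $D_xG$ differs from $\phi(F+X_x,\xi)-\phi(F,\xi)$ by
$$\phi(F+X_x,\xi^x)-\phi(F+X_x,\xi)=O(1\wedge M_x).$$
Apply (6) and Lemma 7(i) with $g(w)=w$. ∎

Let $\theta$ be a deterministic function for which $|\theta|$, $|\theta'|$ and the Lipschitz constant of $\theta'$ are at most $C$. Then
$$|\theta(w+t)-\theta(w)-t\theta'(w)|\le C|t|(1\wedge|t|).$$
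For tame $V$, Lemma 8 with $\phi=V\theta$ and (4) yield
$$\mathbb E[VF\theta(F)]=\mathbb E[V\Gamma\theta'(F)]+O(L). \tag{7}$$
Taking $V=1$ and applying Lemma 7(iii) to a multiple of $\theta'$, we get
$$\mathbb E[F\theta(F)-\theta'(F)]=O(L). \tag{8}$$
The solutions of Stein's equation for 1-Lipschitz test functions satisfy these assumptions on $\theta$ [CGS, Lemma 2.4]. Hence $d_W(F,Z)\le CL$. It remains to treat $d_K$.

### 3.2 Truncated fluctuations of $\Gamma$

**Lemma 9.** *The variable $T=(-1)\vee(\Gamma-1)\wedge1$ satisfies $\mathbb ET^2+|\mathbb ET|\le CL$.*

*Proof.* Take $\theta=\arctan$ and $g(w)=w\theta(w)-\theta'(w)$. The function $g$ is Lipschitz. Using in turn (7) with $V=T$, Lemma 7(ii) and (8),
$$\mathbb E[\theta'(F)\,T(\Gamma-1)]=\mathbb E[g(F)T]+O(L)=\mathbb Eg(F)\,\mathbb ET+O(L)=O(L).$$
Now $\theta'>0$, and both $T^2$ and $|\Gamma-1-T|$ are at most $T(\Gamma-1)$. Moreover $\mathbb E[\theta'(F)(\Gamma-1)]=O(L)$ by Lemma 7(iii). It follows that
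$$\mathbb E[\theta'(F)T^j]=O(L),\qquad j=1,2.$$
Since $T^j$ is tame, Lemma 7(ii) gives $\mathbb E\theta'(F)\,\mathbb ET^j=O(L)$. Finally, $\mathbb E\theta'(F)=\mathbb E(1+F^2)^{-1}\ge1/2$ by Jensen's inequality. ∎

Let $\kappa(t)=1\wedge(2-4t)_+$ and define
$$\chi=\kappa(|\Gamma-1|)\,\kappa(4Q).$$
The variables $\chi$, $\chi Q$ and $\chi(1-\Gamma)$ are tame. On $\{\chi>0\}$ we have $|\Gamma-1|\le1/2$ and $Q\le1/8$. By Lemma 9 and (4),
$$\mathbb P(\chi\ne1)\le\mathbb P(|T|>1/4)+\mathbb P(Q>1/16)\le CL. \tag{9}$$

### 3.3 A weighted concentration inequality

Define the random scales
$$\varepsilon=32Q+L,\qquad \rho_y=\varepsilon+u_y.$$
For $\rho>0$ put $\theta_\rho(w)=\arctan(w/\rho)$ and $K_\rho(w)=\theta_\rho'(w)=\rho/(\rho^2+w^2)$.

**Lemma 10.** *For every $z\in\mathbb R$,*
$$I(z):=\mathbb E\Big[\chi\int Q_y\,K_{\rho_y}(F-z)\,dy\Big]\le CL.$$

*Proof. Step 1: elementary inequalities.* For $a,s\in\mathbb R$,
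$$\Big|\arctan(a+s)-\arctan a-\frac s{1+a^2}\Big|=\frac1{1+a^2}\Big|\int_0^s\frac{v^2-2v(a+v)}{1+(a+v)^2}\,dv\Big|\le\frac{(\pi+\frac12)s^2}{1+a^2}.$$
Use this with $a=w/\rho$ and $s=t/\rho$ when $|t|\le1$, and use $|\theta_\rho|\le\pi/2$ when $|t|>1$. This gives
$$|\theta_\rho(w+t)-\theta_\rho(w)-tK_\rho(w)|\le|t|(1\wedge|t|)\big[\pi+(1+4/\rho)K_\rho(w)\big].$$
Consequently, on $\{\chi>0\}$, for all $w$ and all $\rho\ge\varepsilon$,
$$\int h_x\big(\theta_\rho(w+X_x)-\theta_\rho(w)\big)dx\ge\Big(\Gamma-Q-\frac{4Q}\rho\Big)K_\rho(w)-\pi Q\ge\frac14K_\rho(w)-\pi Q. \tag{10}$$

We also need, for $\rho,\rho'>0$ and $s,s'\ge0$,
$$|\theta_{\rho'}(w)-\theta_\rho(w)|\le\pi\frac{|\rho'-\rho|}\rho,\qquad s\,|(1\wedge s')-(1\wedge s)|\le|s'-s|. \tag{11}$$
If $\rho'\ge\rho/2$, the first inequality follows from $|\partial_\rho\theta_\rho(w)|\le1/(2\rho)$. Otherwise it holds because its left side is at most $\pi/2$. The second is immediate unless $s'<1<s$, and then it reads $s-ss'\le s-s'$.

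*Step 2: the test function.* Let
$$\phi_0(w)=\int Q_y\,\theta_{\rho_y}(w-z)\,dy,\qquad\phi=\chi\phi_0.$$
Then $|\phi_0|\le\pi Q/2$, which is at most 1 on $\{\chi>0\}$. Also $|\phi_0'|\le Q/\varepsilon\le1$. By the product rule and (11),
$$|D_x[\phi_0(w)]|\le\frac\pi2\int|D_xQ_y|\,dy+\pi\int\frac{Q_y}{\rho_y}\big(|D_x\varepsilon|+|D_xu_y|\big)\,dy.$$
We have $\int Q_y/\rho_y\,dy\le Q/\varepsilon\le1/32$, and $|D_x\varepsilon|\le96M_x$ by (5). Since $\rho_y\ge u_y$, the second inequality in (11) gives
$$\frac{Q_y}{\rho_y}|D_xu_y|\le|h_y||X_y||D_xu_y|\le A_yB_{xy}.$$
Hence $\sup_w|D_x[\phi_0(w)]|\le CM_x$.

If $\chi>0$, then $|D_x\phi|=|\chi^xD_x\phi_0+\phi_0D_x\chi|\le CM_x$. If $\chi=0$, then $|D_x\phi|=\chi^x|\phi_0^x|\le\chi^x=|D_x\chi|\le CM_x$. So Lemma 8 applies to $\phi$.

*Step 3: conclusion.* Lemma 8, Fubini's theorem and (10) give
$$\tfrac14I(z)-\pi\mathbb E[\chi Q^2]\le\mathbb E[F\phi(F)]+CL\le\tfrac\pi2\mathbb E[|F|\chi Q]+CL.$$
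By (4), $\mathbb E[\chi Q^2]\le L$. By Lemma 7(ii) and (4),
$$\mathbb E[|F|\chi Q]\le\mathbb E|F|\,\mathbb E[\chi Q]+CL\le CL.\qquad∎$$

### 3.4 Two applications of Stein's equation

For $z\in\mathbb R$ let $f_z(w)=\sqrt{2\pi}\,e^{w^2/2}\,\Phi(w\wedge z)(1-\Phi(w\vee z))$. With the left derivative at $w=z$, it satisfies
$$f_z'(w)-wf_z(w)=\mathbf 1_{\{w\le z\}}-\Phi(z).$$
By [CGS, Lemma 2.3], $|f_z|\le1$, $|f_z'|\le1$, and the continuous function $wf_z(w)$ is increasing. Its limits at $-\infty$ and $+\infty$ are $\Phi(z)-1$ and $\Phi(z)$. Thus $\Phi(z)-wf_z(w)$ is the tail function of a probability measure. It follows that
$$f_z'(w)=\int\mathbf 1_{\{w\le v\}}\,\nu_z(dv) \tag{12}$$
for a signed measure $\nu_z$ of total variation at most 2.

Let $U$ be uniform on $[0,1]$ and independent of $\xi$. Fix a sign and put $W=F\pm\varepsilon U$.

**Lemma 11.** *If $V$ is tame and $|V|\le\chi$, then for every $z$,*
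$$\mathbb E\big[V(\mathbf 1_{\{W\le z\}}-\Phi(z))\big]=\mathbb E\big[V(1-\Gamma)f_z'(W)\big]+O(L).$$

*Proof.* Write $f=f_z$. Since $\mathbb E\varepsilon\le33L$, Stein's equation shows that the left side equals
$$\mathbb E[Vf'(W)]-\mathbb E[VFf(W)]+O(L).$$
The random function $\phi(w)=V\int_0^1f(w\pm\varepsilon u)\,du$ is bounded by 1 and 1-Lipschitz. It satisfies $|D_x[\phi(w)]|\le|D_xV|+|D_x\varepsilon|\le CM_x$. By Lemma 8,
$$\mathbb E[VFf(W)]=\mathbb E[V\Gamma f'(W)]+\mathcal E+O(L),$$
where
$$\mathcal E=\mathbb E\Big[V\int h_x\big(f(W+X_x)-f(W)-X_xf'(W)\big)dx\Big].$$
By (12), $|f(w+t)-f(w)-tf'(w)|\le|t|\int\mathbf 1_{\{|w-v|\le|t|\}}|\nu_z|(dv)$. Hence
$$|\mathcal E|\le2\sup_v\mathbb E\Big[\chi\int|h_x||X_x|\ \mathbb P\big(|W-v|\le|X_x|\ \big|\ \xi\big)\,dx\Big].$$
If $|X_x|>1$, the conditional probability is at most $1=u_x$. Otherwise $|X_x|=u_x$, and it is at most
$$\Big(1\wedge\frac{2u_x}\varepsilon\Big)\mathbf 1_{\{|F-v|\le\rho_x\}}\le\frac{3u_x}{\rho_x}\mathbf 1_{\{|F-v|\le\rho_x\}}\le6u_xK_{\rho_x}(F-v).$$
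So $|\mathcal E|\le2\,\mathbb EQ+12\sup_vI(v)\le CL$ by Lemma 10. ∎

First apply Lemma 11 with $V_1=\chi(1-\Gamma)=-\chi T$. By Lemma 9, for every $v$,
$$\big|\mathbb E[V_1(\mathbf 1_{\{W\le v\}}-\Phi(v))]\big|\le\mathbb ET^2+CL\le CL.$$
Also $|\mathbb EV_1|\le|\mathbb ET|+\mathbb P(\chi\ne1)\le CL$. Thus $\sup_v|\mathbb E[V_1\mathbf 1_{\{W\le v\}}]|\le CL$. Integrating against $\nu_z$ and using (12), we obtain
$$|\mathbb E[\chi(1-\Gamma)f_z'(W)]|\le CL.$$

Now apply Lemma 11 with $V=\chi$. Together with (9), it gives $|\mathbb P(W\le z)-\Phi(z)|\le CL$ for either choice of sign. Since
$$\mathbb P(F+\varepsilon U\le z)\le\mathbb P(F\le z)\le\mathbb P(F-\varepsilon U\le z),$$
we conclude that $d_K(F,Z)\le CL$. This proves Theorem 6. ∎

## 4. Proofs of Theorems 1–3

In each case we apply Theorem 6 to $\hat F$.

**Proof of Theorem 1.** Conditional expectations contract $L^r$, so $\|A_x\|_r\le2a_r(x)$ and $\|B_{xy}\|_r\le2b_r(x,y)$ for every $r\ge2$. These bounds do not depend on the time marks. By the Minkowski and Hölder inequalities,
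$$\|M_x\|_{r/2}\le4\int b_r(x,y)\big(a_r(y)+b_r(x,y)\big)\,dy. \tag{13}$$

(a) For $k\in\mathcal K$ we have $k_x\le1\wedge A_x\le A_x^{r-2}$. Hence
$$\mathbb E[k_x(A_x^2+M_x)]\le\|A_x\|_r^r+\|A_x\|_r^{r-2}\|M_x\|_{r/2}.$$
Integrating and using (13) gives the first bound. For the second, take $r=2p$ and use $a^{2p-2}b^2\le b^{2p}+a^pb^p$.

(b) Every $k\in\mathcal K$ has norm at most 1 in $L^2(\mathbb P\otimes dx)$ and in $L^\infty$, and hence in $L^{p/(p-1)}$. Hölder's inequality and (13) with $r=2p$ give
$$\mathbb E\int k_xM_x\,dx\le4(\gamma_1+\gamma_2),\qquad\mathbb E\int k_xA_x^2\,dx\le4\gamma_4.$$
Since $k_x\le A_x^{q-1}$, the last expectation is also at most $8\gamma_3$. ∎

**Proof of Theorem 2.** The function $\tilde\psi_s(u)=s|u|^3/(1+s|u|)$ is convex, and
$$\tilde\psi_s\le\psi_s\le2\tilde\psi_s. \tag{14}$$
By Jensen's inequality, $\mathbb E\psi_s(|Y|\vee R_x|Y|)\le3\,\mathbb E\psi_s(Y)$ for any $Y$. Thus $A_x\in a(x)\mathcal C_{3\omega}$, $B_{xy}\in b(x,y)\mathcal C_{3\omega}$, and
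$$\mathbb E[(1\wedge A_x)A_x^2]\le3\,\mathbb E\psi_1(D_x\hat F).$$
For $u,v,w\ge0$ we have $(1\wedge su)vw\le\psi_s(u)+\psi_s(v)+\psi_s(w)$. Applying this with $s=a(x)$ to the rescaled variables gives
$$\mathbb E\big[(1\wedge A_x)B_{xy}(A_y+B_{xy})\big]\le9\,\omega(a(x))\,b(x,y)\big(a(y)+b(x,y)\big).$$
Since $k_x\le1\wedge A_x$ for $k\in\mathcal K$, the theorem follows by integration. ∎

**Proof of Theorem 3.** As in Theorem 1(a),
$$L\le\mathbb E\int A_x^r\,dx+\mathbb E\iint A_x^{r-2}B_{xy}(A_y+B_{xy})\,dx\,dy.$$
On the part where $x=(i,\cdot)$ and $y=(j,\cdot)$, apply Hölder's inequality under $\mathbb P\otimes\mu_i\otimes\mu_j$. The $L^r$ norms of $A_x$ and $A_y$ are at most $2a_i$ and $2a_j$. For $i\ne j$, the norm of $B_{xy}$ is at most $2b_{ij}$, and $b_{ij}\le2a_j$. For $i=j$ we have $D_xD_y\hat F=-D_x\hat F$, so that norm is at most $2a_i$. Summing over $i,j$ finishes the proof. ∎

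## 5. Nearest neighbour graphs

From now on, the constants $c,C>0$ may depend on the model but not on $t$. Let $\ell=\operatorname{diam}H$, and let $B(x,\rho)$ denote an open ball. Contracting $H$ towards $x$ shows that
$$c\rho^d\le|H\cap B(x,\rho)|\le C\rho^d\qquad(x\in H,\ 0<\rho\le\ell). \tag{15}$$

### 5.1 Proof of Theorem 4 for the ONNG

We use the variance bounds of [T, Theorem 5.3]: for large $t$, $\operatorname{Var}F_t\ge cn$ if $\beta<1/2$, and $\operatorname{Var}F_t\ge cn\log n$ if $\beta=1/2$. The geometric estimates below follow the approach of [P, W, T]. We prove them because the unconditional moment bounds in [T] lose a small power of the birth time.

By scaling, $F_t$ has the law of $t^\alpha F$, where $F$ is the same functional of a unit-intensity Poisson process $\eta$ on $H\times[0,n]$. Thus $\sigma^2=\operatorname{Var}F$ satisfies
$$\sigma^2\ge cn^{1-2\beta}\quad(\beta<\tfrac12),\qquad\sigma^2\ge c\log n\quad(\beta=\tfrac12). \tag{16}$$
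Also $F\le\ell^\alpha\eta(H\times[0,n])$, so $F\in L^2$.

Extend $\eta$ to $H\times[0,\infty)$. Call a ball *$u$-empty* if it contains no point of $\eta$ born before time $u$. Fix $y\in H$ and put
$$\tau_u=\sup\{\rho\in[0,\ell]:\ B(z,\rho)\text{ is $u$-empty for some }z\in H\text{ with }|z-y|\le\rho\}.$$
This quantity is nonincreasing in $u$.

*Tail of $\tau_u$.* Suppose $\tau_u>\rho>0$. Contracting an empty ball towards $y$ gives a $u$-empty ball $B(z,\rho)$ with $z\in H\cap\bar B(y,\rho)$. Fix a maximal $\rho/2$-separated subset of $H\cap\bar B(y,\rho)$. It has at most $5^d$ points, and one of them is the centre of a $u$-empty ball of radius $\rho/2$. By (15), and because $\tau_u\le\ell$,
$$\mathbb P(\tau_u>\rho)\le Ce^{-c(1+u)\rho^d}. \tag{17}$$
In particular, each moment of $(1+u)\tau_u^d$ is bounded uniformly in $u$ and $y$.

*First differences.* Insert $(y,u)$ into $\xi$, where $\xi$ is either $\eta$ or $\eta+\delta_{(x,s)}$ with $s<u$. The edge from $(y,u)$, if there is one, has length at most $\tau_u$.

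Suppose the edge from a later point $(z,v)$ changes. Let $\rho$ be its old length, or $\ell$ if there was no such edge. Then $|z-y|\le\rho$ and $B(z,\rho)$ is $v$-empty, so $\rho\le\tau_v$. Hence $z\in\bar B(y,\tau_v)$, and the weight of this edge changes by at most $\tau_v^\alpha$. With $u_j=2^j(1+u)-1$, we obtain
$$|D_{(y,u)}F(\xi)|\le\Xi:=\sum_{j\ge0}\tau_{u_j}^\alpha(1+N_j),\qquad N_j=\eta\big(\bar B(y,\tau_{u_j})\times[u_j,u_{j+1})\big).$$
Given the points born before $u_j$, the variable $N_j$ is Poisson with mean at most $C(1+u_j)\tau_{u_j}^d$. So its moments are uniformly bounded. By the Minkowski and Hölder inequalities,
$$\|\Xi\|_6\le C\sum_j(1+u_j)^{-\beta}\le C(1+u)^{-\beta}. \tag{18}$$

*Second differences.* Let $s<u$ and suppose $|x-y|>2\tau_u$. Then $\tau_u<\ell$, so $\eta$ has a point born before $u$. The edge from $(y,u)$ has length at most $\tau_u$, and is therefore unaffected by $(x,s)$.

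Now let $(z,v)$ be a point whose edge changes when $(y,u)$ is inserted, in either configuration. It is closer to $y$ than to all its predecessors in $\eta$. As above, its edge length $\rho$ in $\eta$ satisfies
$$|z-y|\le\rho\le\tau_u<|z-x|.$$
Its edge is therefore unaffected by $(x,s)$, whether or not $(y,u)$ is present. Hence $D^2_{(x,s),(y,u)}F=0$.

We have shown that $|D^2_{(x,s),(y,u)}F|\le2\,\Xi\,\mathbf 1_{\{\tau_u\ge|x-y|/2\}}$ for $s<u$. By (17), (18) and symmetry,
$$\|D_{(y,u)}F\|_3\le C(1+u)^{-\beta},\qquad\|D^2_{(x,s),(y,u)}F\|_3\le C(1+v)^{-\beta}e^{-c(1+v)|x-y|^d},\quad v=s\vee u.$$

*Conclusion.* Apply Theorem 1(a) with $r=3$ and integrate over the space variables. Since $0<\beta<1$,
$$\begin{aligned}\mathbf d(F)&\le\frac C{\sigma^3}\int_0^n(1+s)^{-\beta}\Big[(1+s)^{-2\beta}+\int_0^\infty\big(1+(s\vee u)\big)^{-1-\beta}(1+u)^{-\beta}du\Big]ds\\&\le\frac C{\sigma^3}\int_0^n(1+s)^{-3\beta}ds.\end{aligned}$$
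With (16), this gives the ONNG column of Theorem 4. ∎

### 5.2 The $k$-nearest neighbour graph and the radial spanning tree

These are the two remaining models of [T, Sections 5.3–5.4], built on a unit-intensity Poisson process in $tH$. Let $n=t^d$ and $F_t=\sum_e\varphi(|e|)$. Here $\varphi>0$ is decreasing and $\int_0^1\varphi(s)^{r_0}s^{d-1}ds<\infty$ for some $r_0>2$.

**Corollary 12.** *For both models, $\mathbf d(F_t)=O(n^{-(r-2)/2})$ whenever $2<r\le3$ and $r<r_0$.*

The corresponding rate in [T] is $n^{-(r-2)/r}$.

*Proof.* The estimates in [T, Appendices G and H] give $\operatorname{Var}F_t\ge cn$ for large $t$, and
$$\|D_xF_t\|_r\le\bar a(x):=C\big(1+\varphi(|x|)e^{-c|x|^d}\big),$$
$$\|D^2_{x,y}F_t\|_r\le w(x-y):=C\big(1+\varphi(|x-y|)\big)e^{-c|x-y|^d}.$$
We have $w\in L^1\cap L^2(\mathbb R^d)$, and $\int_{tH}\bar a^{\,j}\le Cn$ for $0\le j\le r$. Apply Theorem 1(a), using $\bar a(x)^{r-2}\bar a(y)\le\bar a(x)^{r-1}+\bar a(y)^{r-1}$. ∎

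## 6. The Gilbert graph

Write $\epsilon=\epsilon_t$, $m=t\epsilon^d$ and $r=1/\beta>2$, so that $n=t(1\wedge m)$. Integrals over $H$ are with respect to $\lambda=t\,\mathrm{Leb}$. After multiplication by $\epsilon^\alpha$, the functional is
$$F=\frac12\sum_{x\ne y\in\eta}J(x,y),\qquad J(x,y)=(|x-y|/\epsilon)^{-\alpha}\,\mathbf 1_{\{0<|x-y|\le\epsilon\}}.$$
Thus $D_xF=\sum_{y\in\eta}J(x,y)$ and $D^2_{x,y}F=J(x,y)$. The nonzero values of $J$ are at least 1. By (15), for large $t$ and uniformly in $x\in H$,
$$\lambda\{y:J(x,y)\ge u\}\asymp mu^{-r}\qquad(u\ge1). \tag{19}$$
So $\int J\,dy\asymp\int J^2dy\asymp m$. The Mecke formula gives
$$\sigma^2=\int\Big(\int J\,dy\Big)^2dx+\frac12\iint J^2\asymp tm(1+m)\asymp n(1+m)^2. \tag{20}$$

Extending the Poisson process to $\mathbb R^d$ shows that $D_xF$ is stochastically dominated by $Y_1+\dots+Y_N$. Here $N$ is Poisson with mean $|B(0,1)|\,m$, $\mathbb P(Y_i>u)=u^{-r}$ for $u\ge1$, and all these variables are independent. In particular,
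$$\sup_x\|D_xF\|_s=O(1)\quad\text{if $m$ is bounded and }1\le s<r. \tag{21}$$

Put $\omega_r(s)=\mathbb E\psi_s(Y_1)$. For $0<s\le1/2$,
$$\omega_r(s)=rs\int_1^{1/s}u^{2-r}du+\frac r{r-2}s^{r-2}\asymp s\int_1^{1/s}u^{2-r}du. \tag{22}$$
Hence the rate in the Gilbert column of Theorem 4 is of order $\omega_r(n^{-1/2})$.

### 6.1 Proof of Theorem 4 for the Gilbert graph

Condition on $N$ and use $\psi_s(cu)\le(c^2+c^3)\psi_s(u)$ with $c=N/(1+m)$. By (14) and Jensen's inequality applied to the average of the $Y_i$,
$$\mathbb E\psi_s\Big(\frac{D_xF}{1+m}\Big)\le2\omega_r(s)\,\mathbb E\Big[\frac{N^2}{(1+m)^2}+\frac{N^3}{(1+m)^3}\Big]\le C(1\wedge m)\,\omega_r(s).$$
Also $\psi_s(1)\le\omega_r(s)$. So Theorem 2 applies with $\omega=C\omega_r$, $a=(1+m)/\sigma\asymp n^{-1/2}$ and $b=J/\sigma$. By (20), it gives
$$\mathbf d(F)\le C\omega_r(a)\big[t(1\wedge m)a^2+tm(1+m)\sigma^{-2}\big]\le C\omega_r(n^{-1/2}).\qquad∎$$

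### 6.2 Proof of Theorem 5

Now $m$ is bounded, so $\sigma^2\asymp tm\asymp n$. Put $g=J/\sigma$, $X_x=D_x\hat F\ge0$ and
$$\Delta_{xy}=\hat F(\eta+\delta_x+\delta_y)-\hat F(\eta)=g(x,y)+X_x+X_y.$$
Let $f(w)=e^{-w^2/2}$ and $S=\mathbb E[\hat Ff(\hat F)-f'(\hat F)]$. The function $wf(w)-f'(w)=2we^{-w^2/2}$ has Gaussian mean zero, and its derivative is bounded and integrable. Therefore
$$|S|\le C\min\{d_W(\hat F,Z),d_K(\hat F,Z)\}.$$
It suffices to show that $S\le-c\,\omega_r(1/\sigma)$ for large $t$.

*An exact formula.* Define
$$T_1(w,u)=f(w+u)-f(w)-uf'(w),\qquad T_2(w,u)=f'(w+u)-f'(w).$$
The Mecke formula gives
$$\mathbb E[\hat Ff(\hat F)]=\frac12\iint g(x,y)\,\mathbb E[f(\hat F+\Delta_{xy})-f(\hat F)]\,dx\,dy,$$
$$\operatorname{Cov}(f'(\hat F),X_x)=\int g(x,z)\,\mathbb ET_2(\hat F,X_z)\,dz.$$
By (20), $\frac12\iint g\,\mathbb E\Delta_{xy}=1$. Combining these identities,
$$S=\frac12\iint g(x,y)\,\mathbb ET_1(\hat F,\Delta_{xy})+\iiint g(x,y)g(x,z)\,\mathbb ET_2(\hat F,X_z). \tag{23}$$

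*Replacing $\hat F$ by an independent normal variable.* For $u\ge0$,
$$|T_1|+|\partial_wT_1|\le C(u\wedge u^2),\qquad|T_2|+|\partial_wT_2|\le Cu. \tag{24}$$
Let $G_x$ be $\hat F$ minus the $g$-weights of all edges with an endpoint in $\bar B(x,2\epsilon)$. By the Mecke formula, $\mathbb E|\hat F-G_x|\le Cm^2/\sigma=o(1)$. With the upper bound already proved, this gives $d_W(G_x,Z)=o(1)$ uniformly in $x$. Moreover, $G_x$ is independent of $X_x$, and of $\Delta_{xy}$ when $g(x,y)>0$.

Fix $q\in(1,r/2)$. By (21), $\|X_x\|_{2q}\le C/\sigma$. When $g=g(x,y)>0$ we have $g\ge1/\sigma$, and so
$$\|\Delta_{xy}\wedge\Delta_{xy}^2\|_q\le4(g\wedge g^2)+4\|X_x+X_y\|_{2q}^2\le C(g\wedge g^2).$$
Take $Z$ independent of $\eta$. First replace $\hat F$ by $G_x$, using (24), Hölder's inequality and $\|1\wedge|\hat F-G_x|\|_{q/(q-1)}=o(1)$. Then replace $G_x$ by $Z$, using independence and the Wasserstein bound. Uniformly in $x,y$ with $g(x,y)>0$, we get
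$$\mathbb ET_1(\hat F,\Delta_{xy})=\mathbb ET_1(Z,\Delta_{xy})+o(1)(g\wedge g^2),$$
$$\mathbb ET_2(\hat F,X_x)=\mathbb ET_2(Z,X_x)+o(1/\sigma).$$

*The sign of the main terms.* We have $\mathbb Ef(Z+u)=2^{-1/2}e^{-u^2/4}$ and $\mathbb Ef'(Z)=0$. So for $u\ge0$,
$$\mathbb ET_1(Z,u)\le-c(1\wedge u)^2,\qquad\mathbb ET_2(Z,u)\le0.$$
Insert these estimates into (23), and use $\Delta_{xy}\ge g(x,y)$ and $\int(\int g\,dy)^2dx\le1$. This yields
$$S\le-c\iint(1\wedge g)^3+o(1)\Big(\iint\psi_1(g)+\frac1\sigma\Big).$$
By (19) and (22), the last bracket is at most $C\omega_r(1/\sigma)$, while
$$\iint(1\wedge g)^3\ge c\,tm\,\sigma^{-3}\int_1^\sigma u^{2-r}du\ge c\,\omega_r(1/\sigma).$$
Thus $S\le-c\,\omega_r(1/\sigma)$ for large $t$. ∎
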